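\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}
\def\cK{\mathcal K}\def\cO{\mathcal O}\def\cR{\mathcal R}\def\cE{\mathcal E}\def\cM{\mathcal M}
\def\R{\mathbb R}\def\p{\partial}\def\ve{\varepsilon}\def\ls{\lesssim}\def\gt{\gtrsim}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\arcosh}{arcosh}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Wave equations in exterior domains]{Global solutions of 2-D quasilinear wave equations with null conditions in exterior domains: the optimal class of obstacles and the sharp local decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
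Hou, Yin and Yuan proved that 2-D quadratic quasilinear wave equations with the null condition have global small solutions outside a star-shaped obstacle, with local decay rate $t^{-1}$. We determine all smooth obstacles for which this is true: they are those whose cut-off Dirichlet resolvent grows at most polynomially on the real axis. For these obstacles, which may trap rays, we prove global existence for symmetric quasilinear systems with both null conditions and data that need not have compact support. For every other obstacle, no polynomial decay estimate holds, and one fixed system with quadratic null forms blows up from arbitrarily small smooth data. We also show that the true local decay rate for quadratic equations is $t^{-1}\ln^{-2}t$, and find the asymptotic profile. The main tools are an explicit supersolution of the free wave equation, an image source placed inside the obstacle, and a complex-analytic argument which turns quasimodes into blowup.
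\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the initial boundary value problem (IBVP)
\begin{equation}\label{QWE}
\left\{
\begin{aligned}
&\Box u=F(\p u,\p^2u):=g^{\alpha\beta}(\p u)\p^2_{\alpha\beta}u+f(\p u),&&(t,x)\in[0,\infty)\times\cK,\\
&u=0,&&(t,x)\in[0,\infty)\times\p\cK,\\
&(u,\p_tu)(0,x)=(\ve u_0,\ve u_1)(x),&&x\in\cK,
\end{aligned}
\right.
\end{equation}
for $u=(u^1,\dots,u^M)$. Here $\p=(\p_0,\p_1,\p_2)=(\p_t,\nabla)$, $\Box=\p_t^2-\Delta$, and repeated Greek indices are summed from $0$ to $2$. The obstacle $\cO$ is the closure of a nonempty bounded open set with smooth boundary, and $\cK=\R^2\setminus\cO$ is connected. After a translation and a dilation, $0$ is an interior point of $\cO$ and $\cO\subset\{|x|<1\}$. We write $\cK_R=\cK\cap\{|x|<R\}$.

The coefficients $g^{\alpha\beta}=g^{\beta\alpha}$ are smooth symmetric $M\times M$ matrices with $g^{\alpha\beta}(0)=0$, and $f$ is smooth and vanishes to second order at $0$. For $\xi\in\{1\}\times\mathbb S^1$ and $X\in\R^M$, let $\xi X$ be the value of $\p u$ given by $\p_\alpha u=\xi_\alpha X$. The first and second null conditions read
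\begin{equation}\label{null}
g^{\alpha\beta}(\xi X)\xi_\alpha\xi_\beta=O(|X|^3),\qquad f(\xi X)=O(|X|^4)\qquad\text{as }X\to0.
\end{equation}
We call the data \emph{admissible of order $N$} if
\begin{equation}\label{data}
\|\w x^{N+2}u_0\|_{H^N(\cK)}+\|\w x^{N+2}u_1\|_{H^{N-1}(\cK)}\le1
\end{equation}
and the functions $\p_t^ju(0,\cdot)$, $0\le j<N$, computed from \eqref{QWE} vanish on $\p\cK$.

Let $\cR(\lambda)=(-\Delta-\lambda^2)^{-1}$, $\operatorname{Im}\lambda>0$, be the Dirichlet resolvent on $\cK$. As a map from $L^2(\cK_R)$ to $H^2(\cK_R)$ it continues holomorphically across $\R\setminus\{0\}$. Our only geometric hypothesis is that, for some integer $d\ge0$,
\begin{equation}\label{P}
\|\cR(\lambda)\|_{L^2(\cK_R)\to L^2(\cK_R)}\le C_R\lambda^{d-1}\qquad\text{for all }\lambda\ge1,\ R>1.\tag{P}
\end{equation}

Set $r=|x|$, $\Omega=x_1\p_2-x_2\p_1$, $Z=\{\p,\Omega\}$, $\bar\p_i=\p_i+\frac{x_i}r\p_t$ and
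\begin{equation}\label{weights}
\tau=2+t+r,\quad q=2+|t-r|,\quad\Theta_1=\ln\min\{2+r,q\},\quad\Theta_2=\Big(\frac{\Theta_1}{\ln q}\Big)^2\le1 .
\end{equation}

\begin{theorem}\label{thm1}
Assume \eqref{P} and \eqref{null}. Let $N\ge86+30d$ and $n=N-38-15d$. There is $\ve_0>0$ such that for $\ve\le\ve_0$ and all admissible data of order $N$, problem \eqref{QWE} has a global solution $u\in\bigcap_{j=0}^NC^j([0,\infty),H^{N-j}(\cK))$. It satisfies
\begin{subequations}\label{decay1}
\begin{align}
\sum_{|a|\le n-5}|\p Z^au|&\le C\ve\w x^{-1/2}q^{-1},\label{decay1a}\\
\sum_{|a|\le n-3}|Z^au|+\w x\sum_{|a|\le n-5}|\bar\p Z^au|&\le C\ve\tau^{-1/2}q^{-1/2}\Theta_1,\label{decay1b}\\
\sum_{|a|\le n}\|\p^au(t)\|_{L^2(\cK_R)}&\le C_R\ve(1+t)^{-1}.\label{decay1c}
\end{align}
\end{subequations}
\end{theorem}

The rate in \eqref{decay1c} cannot be improved for $\Box u=(\p_tu)^4$; see Remark \ref{rmk:sharp}. It does improve when
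\begin{equation}\label{null4}
f(\xi X)=O(|X|^5)\qquad\text{and, if $M\ge2$,}\qquad g^{\alpha\beta}(\xi X)\xi_\alpha\xi_\beta=O(|X|^4).
\end{equation}
This is no additional restriction if $F$ is a polynomial of degree at most three, or if $M=1$ and $f=0$.

Let $G$ be the harmonic function on $\cK$ such that $G|_{\p\cK}=0$ and $G-\ln r$ is bounded. With Euler's constant $\gamma_E$, define $c_0>0$ by $\ln c_0=\ln2-\gamma_E+\lim_{r\to\infty}(G-\ln r)$, and put
\begin{equation}\label{kappa}
\kappa(t)=\int_0^1\frac{e^{-st}\,ds}{\ln^2(s/c_0)+\pi^2},\qquad\text{so that}\quad\kappa(t)\sim\frac1{t\ln^2t}\quad(t\to\infty).
\end{equation}

\begin{theorem}\label{thm2}
In Theorem \ref{thm1}, assume also \eqref{null4}. Then
\begin{subequations}\label{decay2}
\begin{align}
\sum_{|a|\le n-5}|\p Z^au|&\le C\ve\w x^{-1/2}q^{-1}\ln^{-2}q,\label{decay2a}\\
\sum_{|a|\le n-3}|Z^au|+\w x\sum_{|a|\le n-5}|\bar\p Z^au|&\le C\ve\tau^{-1/2}q^{-1/2}\Theta_2,\label{decay2b}\\
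\sum_{|a|\le n}\big\|\p^a\big(u-\cM\kappa(t)G\big)\big\|_{L^2(\cK_R)}&\le C_R\ve(1+t)^{-1-1/40},\label{decay2c}
\end{align}
\end{subequations}
where the constant vector $\cM$ equals $\frac\ve{2\pi}\int_\cK Gu_1\,dx+O(\ve^2)$.
\end{theorem}

The next theorem shows that \eqref{P} is necessary. Let $Q_0(v,z)=\p_tv\,\p_tz-\nabla v\cdot\nabla z$, extended bilinearly to complex functions.

\begin{theorem}\label{thm3}
Suppose that \eqref{P} fails for every $d$. Let $N\ge2$ be arbitrary.

\textup{(i)} There are complex data in $C_c^\infty(\cK_{10})$, arbitrarily small in $H^N\times H^{N-1}$, for which the Dirichlet problem for
\begin{equation}\label{bad}
\Box v=0,\qquad\Box z=2Q_0(v,z)-Q_0(z,z)
\end{equation}
has no solution in $C^2([0,\infty)\times\overline\cK)$.

\textup{(ii)} Fix any $F$ as in \eqref{QWE}. There are no $C,\nu,\ve_0>0$ such that, for all $\ve\le\ve_0$ and all $u_0,u_1\in C_c^\infty(\cK_{10})$ satisfying \eqref{data}, the solution is global and $\|u(t)\|_{L^2(\cK_{10})}\le C\ve(1+t)^{-\nu}$.
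\end{theorem}

In real and imaginary parts, \eqref{bad} is a quadratic system of four equations which satisfies \eqref{null} and \eqref{null4}. Hence Theorems \ref{thm1} and \ref{thm3} give the following characterization.

\begin{corollary}
The following properties of $\cO$ are equivalent.

\textup{(a)} Condition \eqref{P} holds for some $d$.

\textup{(b)} For every system satisfying \eqref{null} there are $N$ and $\ve_0>0$ such that \eqref{QWE} has a global classical solution for $\ve\le\ve_0$ and all admissible data of order $N$.

\textup{(c)} For some $F$ satisfying \eqref{null}, or equivalently for every such $F$, the conclusion of \textup{(b)} holds together with $\|u(t)\|_{L^2(\cK_{10})}\le C\ve(1+t)^{-1}$.
\end{corollary}

\begin{remark}
Condition \eqref{P} holds with $d=0$ for star-shaped obstacles \cite{CM} and for nontrapping obstacles \cite{Vainberg}. It also holds for every finite union of disjoint strictly convex obstacles satisfying Ikawa's no-eclipse condition \cite{Vacossin}, and for the obstacles with parabolic trapping treated in \cite{CSGS}. It fails for obstacles with a suitable elliptic cavity \cite{BCGLL}.
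\end{remark}

\begin{remark}
Theorem 1.1 of Hou, Yin and Yuan \cite{HYY} treats $M=1$, $f=0$, linear $g^{\alpha\beta}$, a star-shaped obstacle, and compactly supported data in $H^N\times H^{N-1}$ with odd $N\ge119$. It is contained in the case $d=0$ of Theorem \ref{thm1}, including its ranges of $|a|$. Theorem \ref{thm2} also applies to that equation. Thus \eqref{decay1a} and \eqref{decay1c}, which \cite[Remark 1.3]{HYY} suggested to be optimal, both gain two logarithms. By \eqref{decay2c}, the new local rate is attained when $\int Gu_1\,dx\ne0$ and $\ve$ is small.
\end{remark}

\begin{remark}
The blowup example \eqref{bad} is a semilinear system. For the scalar equation of \cite{HYY}, Theorem \ref{thm3} disproves the decay estimates when \eqref{P} fails. It does not decide whether small solutions of that equation may still be global.
\end{remark}

Let us recall the earlier results closest to ours.

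$\bullet$ For the 2-D Cauchy problem, global existence under both null conditions is due to Alinhac \cite{Alinhac}.

$\bullet$ In 3-D exterior domains, global existence under the null condition was proved by Keel, Smith and Sogge \cite{KSS} for star-shaped obstacles. Metcalfe and Sogge \cite{MS} allowed obstacles for which the local energy decays exponentially with a loss of derivatives.

$\bullet$ In 2-D exterior domains, Kubo \cite{Kubo} treated cubic semilinear equations, and the quadratic quasilinear problem was solved in \cite{HYY}; see also \cite{HYY2}. Lifespans without the first or the second null condition are studied in \cite{DHY} and \cite{HY}, and the Neumann problem in \cite{HYY3}. In \cite{HY}, again for star-shaped obstacles, the rate $t^{-1}\ln^{-2}t$ is obtained for the linear part of the solution and $t^{-1}$ for the nonlinear remainder.

$\bullet$ For linear waves, the rate $t^{-1}\ln^{-2}t$ goes back to Vainberg \cite{Vainberg}. Long time expansions under polynomial resolvent bounds were proved by Christiansen, Datchev and Yang \cite{CDY}.

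For the equation of \cite{HYY} the comparison is as follows.
\begin{center}
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|c|}
\hline
&\cite{HYY}&This paper\\\hline
Obstacle&star-shaped&\eqref{P}, necessary for the decay\\\hline
Data&compact support&polynomial decay\\\hline
$|\p Z^au|$&$\w x^{-1/2}q^{-1}$&$\w x^{-1/2}q^{-1}\ln^{-2}q$\\\hline
$|\bar\p Z^au|$&$\w x^{-1/2}\tau^{-0.999}$&$\w x^{-1}(\tau q)^{-1/2}\Theta_2$\\\hline
$|Z^au|$&$(\tau q)^{-0.499}$&$(\tau q)^{-1/2}\Theta_2$\\\hline
Bounded $x$&$O(t^{-1})$&$\cM\kappa(t)G(x)+O(t^{-41/40})$\\\hline
\end{tabular}
\end{center}

The proofs have to deal with three difficulties.

\smallskip
{\bf $\bullet$ A logarithmic loss near the obstacle.}
The energy estimate needs the local rate $t^{-1}$ without loss. For bounded $x$, a free wave with source $H$ is approximately $m(t)/(2\pi t)$, where $m(t)$ is the integral of $H$ over a backward light cone, and $m(t)$ may grow like $\ln t$. In the usual cut-off decomposition (see \cite{Kubo,HYY}), however, the source of the free wave can be changed at will inside $\cO$. We put there an image source whose mass is $-m(t_0)$, where $t_0$ is the time of observation. This removes the logarithm. Under \eqref{null4}, $m(t)$ converges and the same device gives \eqref{decay2c}.

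\smallskip
{\bf $\bullet$ The loss of derivatives caused by trapping.}
We prove one weighted estimate for the solution itself, using an explicit supersolution. All derivative estimates follow by integration along light rays, as was done for the tangential derivative by Katayama and Kubo \cite{KK}. Inserting these estimates in the nonlinearity gains $\tau^{-2/5}$ at the cost of $3d+8$ derivatives. Four such steps compensate for the growth of the top order energy.

\smallskip
{\bf $\bullet$ Passing from slow decay to blowup.}
If \eqref{P} fails, there are quasimodes which stay near $\cO$ for longer than any power of their frequency. That trapped waves obstruct linear decay is classical \cite{Ralston}. To obtain blowup, we linearize \eqref{bad} by Nirenberg's exponential substitution (see \cite{Klainerman}). Global existence for a complex disc of data would bound a holomorphic function, while a quasimode makes one of its Taylor coefficients grow linearly in time.

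\smallskip
Section \ref{s2} contains the algebra of null forms, and Section \ref{s3} the linear local energy decay. Pointwise estimates are proved in Section \ref{s4} for the Cauchy problem and in Section \ref{s5} for the IBVP. Section \ref{s6} gives the energy estimates. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{s7}, and Theorem \ref{thm3} in Section \ref{s8}.

\medskip
\noindent\textbf{Notations:}
\begin{itemize}
\item $\w x=(1+|x|^2)^{1/2}$, $\omega=x/r$, $\p_\pm=\p_t\pm\p_r$, and $|v|_k=\sum_{|a|\le k}|Z^av|$.
\item $\mu=1/20$, $\ell=3d+2$ and $W=\w x^{-3/2}\tau^{-1/2}q^{-1-\mu}$. We often use $\w xq\gt\tau$, and $r\approx\w x$ on $\cK$.
\item $\chi(x)\in[0,1]$ is smooth and radial, with $\chi=0$ for $r\le2$ and $\chi=1$ for $r\ge3$.
\item $\|\cdot\|$ is the norm of $L^2(\cK)$, and $\w{h,G}=\int_\cK hG\,dx$.
\item For $H$ vanishing when $t\le0$, the \emph{forward solution} is the solution of $\Box w=H$, $w|_{\p\cK}=0$, which vanishes for $t\le0$.
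\item Constants in $\ls$ may depend on $\cO,F,N,R$, but not on $\ve$ or on the time interval.
\end{itemize}

\section{Null conditions and divergence structure}\label{s2}

Set $D_k=\sum_{|a|\le k}|\p Z^au|$ and $\bar D_k=\sum_{|a|\le k}|\bar\p Z^au|$. Let $D_k'$ and $\bar D_k'$ be the same sums with $\p^a$ in place of $Z^a$. With $\bar\p_0=0$ and $\xi=(1,-\omega)$ we have
\begin{equation}\label{frame}
\p_\alpha=\xi_\alpha\p_t+\bar\p_\alpha,\qquad\p^2_{\alpha\beta}=\xi_\alpha\xi_\beta\p_t^2+\xi_\alpha\bar\p_\beta\p_t+\bar\p_\alpha\p_\beta.
\end{equation}

\begin{lemma}\label{lem:null}
Assume \eqref{null}. Let $k'=\lfloor(k+1)/2\rfloor$ and $D_{k'}\le1$. Then, for $|a|\le k$,
\begin{align}
|F|_k&\ls\bar D_{k+1}D_{k'}+D_{k+1}(\bar D_{k'}+D_{k'}^3),\label{null1}\\
|Z^aF-g^{\alpha\beta}(\p u)\p^2_{\alpha\beta}Z^au|&\ls\bar D_kD_{k'}+D_k(\bar D_{k'}+D_{k'}^3).\label{null2}
\end{align}
If $Z^a=\p^a$, then \eqref{null2} holds with $D',\bar D'$ in place of $D,\bar D$.
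\end{lemma}
\begin{proof}
By polarization, the quadratic and cubic Taylor terms of $F$ are constant coefficient multilinear forms which vanish when every $\p_\alpha$ is replaced by $\xi_\alpha$. This class of forms is invariant under rotations. Hence $Z^a$ turns such a form into a sum of forms of the same class in the functions $Z^bu$ (cf. \cite[Lemma 6.6.5]{Hormander}). By \eqref{frame}, each of these is bounded by products in which one factor carries a derivative $\bar\p$.

The derivatives of the Taylor remainder are bounded by products of at least four factors $|\p Z^bu|$. In every product the orders $|b|$ add up to at most $k+1$, so at most one of them exceeds $k'$. The only term with $|b|=|a|+1$ is the one subtracted in \eqref{null2}.
\end{proof}

The next lemma is used only for Theorem \ref{thm2}.

\begin{lemma}\label{lem:div}
Assume \eqref{null} and \eqref{null4}, and let $u$ solve \eqref{QWE} with $D_1\le1$. Then
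\[
F=\p_\alpha J^\alpha+\p_t\big(c(\omega)(\p_tu)^4\big)+F^\sharp,\qquad|F^\sharp|\ls(|u|+D_1)(\bar D_1D_1+D_1^4).
\]
The middle term occurs only if $M=1$, and $c$ is a polynomial. The components of $J^\alpha$ are constant linear combinations of products $v_1\p_\beta v_2$, where $v_1$ is a component of $u$ or $\p u$ and $v_2$ is a component of $u$.
\end{lemma}
\begin{proof}
It is classical (see \cite[Remark 1.1]{HYY}) that the quadratic part of $F$ is a linear combination of the forms
\begin{align*}
Q_0(v_1,v_2)&=\p_t(v_1\p_tv_2)-\operatorname{div}(v_1\nabla v_2)-v_1\Box v_2,\\
\p_\alpha v_1\p_\beta v_2-\p_\beta v_1\p_\alpha v_2&=\p_\alpha(v_1\p_\beta v_2)-\p_\beta(v_1\p_\alpha v_2).
\end{align*}
By \eqref{null1}, $v_1\Box v_2$ can be put into $F^\sharp$. So can the cubic terms and the terms of order at least five. By \eqref{frame}, the quartic part differs by $O(\bar D_1D_1^3)$ from its value at $(\xi_\alpha\p_tu,\xi_\alpha\xi_\beta\p_t^2u)$. By \eqref{null4}, this value is zero if $M\ge2$, and has the form $4c(\omega)(\p_tu)^3\p_t^2u$ if $M=1$.
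\end{proof}

\section{Preliminaries}\label{s3}

\subsection{Some standard facts}
We use the weighted Sobolev inequality (see \cite[Lemma 3.2]{HYY})
\begin{equation}\label{sobolev}
\w x^{1/2}|v(x)|\ls\sum_{|a|\le2}\|Z^av\|.
\end{equation}
If $w(t,\cdot)$ vanishes on $\p\cK$, then elliptic regularity for $\Delta=\p_t^2-\Box$, Poincar\'e's inequality and induction on the number of spatial derivatives give
\begin{align}
\sum_{|a|<k}\|\p\p^aw\|&\ls\sum_{j<k}\|\p\p_t^jw\|+\sum_{|a|\le k-2}\|\p^a\Box w\|,\label{ell1}\\
\sum_{|a|\le k}\|\p^aw\|_{L^2(\cK_R)}&\ls\sum_{j<k}\|\p\p_t^jw\|_{L^2(\cK_{R+1})}+\sum_{|a|\le k-2}\|\p^a\Box w\|_{L^2(\cK_{R+1})}.\label{ell2}
\end{align}

We also use the standard local theory for \eqref{QWE} (see \cite{DH,ST} and \cite[Section 9]{KSS}), for $N$ as large as in Theorem \ref{thm1}. For each fixed $T$ and small $\ve$, admissible data give a unique solution on $[0,T]$ with $\sum_{|a|\le N}\|\p^au\|\le C_T\ve$. It can be continued as long as this norm stays bounded and $\|\p u\|_{L^\infty}$ stays small. The usual energy inequality, with truncations of the weight $\chi\w x^{2N+4}$, shows that $\sum_{|a|\le N}\|\w x^{N+2}\p^au\|$ is locally bounded in time and is $O(\ve)$ for $t\le1$. Therefore $\sup_x\w x^4|u|_{N-2}$ is locally bounded in time, and
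\begin{equation}\label{short}
|u|_{N-2}\ls\ve\w x^{-4}\qquad(0\le t\le1).
\end{equation}

\subsection{Resolvent estimates}
At low frequency we use the following consequence of the convergent expansion of Christiansen and Datchev. It holds for every obstacle considered here.

\begin{lemma}[Theorem 1 of \cite{CD} and the two remarks after it]\label{lem:CD}
As maps from $L^2(\cK_R)$ to $H^1(\cK_R)$, for small $\lambda\neq0$ with $\operatorname{Im}\lambda\ge0$,
\[
\cR(\lambda)=B_0+\frac{G\otimes G}{2\pi\ln(-i\lambda/c_0)}+B_1(\lambda),\qquad\|\p_\lambda^jB_1(\lambda)\|\ls|\lambda|^{2-j}\big|\ln|\lambda|\big|\quad(j\le2),
\]
where $B_0$ is bounded and independent of $\lambda$, and $(G\otimes G)h=\w{h,G}G$.
\end{lemma}

At high frequency we use a differentiated form of Vodev's identity \cite{Vodev}.

\begin{lemma}\label{lem:high}
If the bound in \eqref{P} holds for $R=4$, then for all $R>1$, real $|\lambda|\ge1$ and $j\le2$,
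\begin{equation}\label{high}
|\lambda|\,\|\p_\lambda^j\cR\|_{L^2(\cK_R)\to L^2(\cK_R)}+\|\p_\lambda^j\cR\|_{L^2(\cK_R)\to H^1(\cK_R)}\ls|\lambda|^{(j+1)d}.
\end{equation}
\end{lemma}
\begin{proof}
By conjugation we may take $\lambda\ge1$. The free resolvent $\cR_0$ and its $\lambda$-derivatives have norm $O(\lambda^{-1})$ on $L^2(\{r<R\})$. If $(-\Delta-\lambda^2)v=h$ and $v|_{\p\cK}=0$, integration by parts gives
\begin{equation}\label{cacc}
\|v\|_{H^1(\cK_R)}\ls\lambda\|v\|_{L^2(\cK_{R+1})}+\lambda^{-1}\|h\|_{L^2(\cK_{R+1})}.
\end{equation}
The identity $\chi\cR=\cR_0(\chi-[\Delta,\chi]\cR)$ then yields
\[
\|\cR h\|_{L^2(\cK_R)}\ls\|\cR h\|_{L^2(\cK_4)}+\lambda^{-1}\|h\|,\qquad h\in L^2(\cK_R).
\]
This bounds $\cR:L^2(\cK_4)\to L^2(\cK_R)$ by $C\lambda^{d-1}$. The kernel of $\cR$ is symmetric, so the same bound holds from $L^2(\cK_R)$ to $L^2(\cK_4)$. A second use of the last display, and \eqref{cacc}, prove \eqref{high} for $j=0$.

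Let $\chi_R=\chi(x/R)$, $C_R=[\Delta,\chi_R]$, and let $\one_R$ be the indicator of $\cK_R$. For $\operatorname{Im}\lambda>0$ we have $\chi_R\cR\one_R=-\cR_0C_R\cR\one_R$ and $\one_R\cR\chi_R=\one_R\cR C_R\cR_0$. Since $\cR'=2\lambda\cR^2$ and $\cR_0'=2\lambda\cR_0^2$,
\[
\one_R\cR'\one_R=2\lambda\one_R\cR(1-\chi_R^2)\cR\one_R-\one_R\cR C_R\cR_0'C_R\cR\one_R .
\]
All resolvents here are cut off on both sides, so the identity extends to real $\lambda$. The operators $C_R\cR\one_R$ and, by transposition, $\one_R\cR C_R$ are $O(\lambda^d)$. Thus the right side is $O(\lambda^{2d-1})$ on $L^2$. The $H^1$ bound follows from \eqref{cacc} and $(-\Delta-\lambda^2)\cR'=2\lambda\cR$. Differentiating both identities once more gives the case $j=2$.
\end{proof}

\subsection{Local energy decay}
From here to the end of Section \ref{s7}, \eqref{P} is assumed. The next lemma is a version, with an explicit loss of derivatives, of the wave expansions in \cite{Vainberg,CDY}. We extend $\kappa$ by zero to $t<0$. For $t>0$, \eqref{kappa} gives
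\begin{equation}\label{kappa2}
\kappa(t)\approx(2+t)^{-1}\ln^{-2}(2+t),\qquad|\kappa^{(j)}(t)|\ls\w t^{-1-j}.
\end{equation}

\begin{lemma}\label{lem:LED}
Let $h\in C^\ell((-\infty,T],L^2(\cK_R))$ vanish for $t\le0$, and let $z$ be the forward solution with source $h$. Then, for $t\le T$,
\[
\Big\|\p\Big(z-\frac G{2\pi}\,\kappa*\w{h,G}\Big)(t)\Big\|_{L^2(\cK_R)}\ls\int_0^t\w{t-s}^{-2}\sum_{j\le\ell}\|\p_t^jh(s)\|\,ds .
\]
\end{lemma}
\begin{proof}
Write $\hat\kappa(\lambda)=\int e^{i\lambda t}\kappa(t)\,dt$ and $p=-i\lambda$. Then $\hat\kappa=\int_0^1(s+p)^{-1}(\ln^2(s/c_0)+\pi^2)^{-1}ds$. Cauchy's formula on the plane cut along $(-\infty,0]$ gives
\[
\int_0^\infty\frac{ds}{(s+p)(\ln^2(s/c_0)+\pi^2)}=\frac1{\ln(p/c_0)}-\frac{c_0}{p-c_0}.
\]
Hence $\hat\kappa-1/\ln(p/c_0)$ is holomorphic near $\lambda=0$. Also, $\hat\kappa$ and its derivatives are $O(|\lambda|^{-1})$ for real $|\lambda|\ge1$.

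Consider the operator-valued function
\[
K=\Big(\one_{t>0}\frac{t^{\ell-1}e^{-t}}{(\ell-1)!}\Big)*\Big(\one_{t>0}\frac{\sin t\sqrt{-\Delta}}{\sqrt{-\Delta}}-\frac{\kappa(t)}{2\pi}G\otimes G\Big),
\]
restricted to $\cK_R$ on both sides. It vanishes for $t<0$ and grows at most polynomially. For $\operatorname{Im}\lambda>0$ its transform is
\[
S(\lambda)=(1-i\lambda)^{-\ell}\Big(\cR(\lambda)-\frac{\hat\kappa(\lambda)}{2\pi}G\otimes G\Big).
\]
Since $S$ is continuous up to the real axis, $S|_\R$ is the Fourier transform of $K$.

By Lemmas \ref{lem:CD} and \ref{lem:high} and $\ell=3d+2$, both $S:L^2\to H^1$ and $\lambda S:L^2\to L^2$ belong to $W^{2,1}(\R)$. Therefore
\[
\|K(t)\|_{L^2\to H^1}+\|K'(t)\|_{L^2\to L^2}\ls\w t^{-2}.
\]
By Duhamel's formula, $z-\frac G{2\pi}\kappa*\w{h,G}=K*(1+\p_t)^\ell h$ on $\cK_R$, and the lemma follows.
\end{proof}

\section{Estimates of the Cauchy problem}\label{s4}

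In this section $x\in\R^2$, all sources vanish for $t<0$, and
\[
E(t,x)=\frac1{2\pi}\one_{t>r}(t^2-r^2)^{-1/2}\ge0
\]
is the forward fundamental solution. At a source point $(s,y)$ we write $\rho=|y|$, $A=s+\rho$ and $B=s-\rho$. The \emph{mass function} of a source $H$ is
\[
m_H(A)=\iint_{s+|y|\le A}H(s,y)\,dy\,ds.
\]
We shall use repeatedly that
\begin{equation}\label{cone}
\int_{|y|\le A}W(A-|y|,y)\,dy\ls\w A^{-1/2}\int_0^A\w\rho^{-1/2}\w{A-2\rho}^{-1-\mu}d\rho\ls\w A^{-1}.
\end{equation}
In particular, if $|H|\le W$, then
\begin{equation}\label{mass}
|m_H'(A)|\ls\w A^{-1},\qquad\text{and}\qquad|m_{ZH}(A)|\ls\w A^{-1}\quad\text{if $H$ is $C^1$}.
\end{equation}
The second bound follows from the divergence theorem for $Z=\p$, while $m_{\Omega H}=0$.

\begin{lemma}\label{lem:dyadic}
For $L=2,4,8,\dots$ let $\Sigma_L=\{t\ge0,\ L\le\tau<2L\}$. Then
\begin{align}
E*(W\one_{\Sigma_L})&\ls\tau^{-1/2}(q+L)^{-1/2},\label{dy1}\\
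E*(L^{-1}\one_{\Sigma_L\cap\{r\le3\}})&\ls\tau^{-1/2}(q+L)^{-1/2}(1+\one_{q<10L}\ln q).\label{dy2}
\end{align}
\end{lemma}
\begin{proof}
Both sources have integral $O(1)$, by \eqref{cone}. If $q\ge10L$, then $E(t-s,x-y)\ls(\tau q)^{-1/2}$ for $(s,y)\in\Sigma_L$, and both bounds follow. Both convolutions vanish if $\tau<L$. We may thus assume $q<10L$ and $\tau\ge L$, so that $\tau\approx L+r$.

At each point of $\Sigma_L$, one of $\w x$ and $q$ is comparable to $L$. Hence
\begin{equation}\label{split}
W\one_{\Sigma_L}\ls L^{-1}r^{-1}q^{-1-\mu}\one_{\Sigma_L}+L^{-3/2}r^{-3/2}\one_{\Sigma_L}.
\end{equation}
For the first term we use the supersolution
\[
\Phi=\frac{\phi(t-r)}{(4L+t+r)^{1/2}},\qquad\phi(B)=\int_{-\infty}^B\one_{s>-2L}(2+|s|)^{-1-\mu}ds\ls1 .
\]
It is Lipschitz and supported in the forward cone $t\ge r-2L$, so $\Phi=E*\Box\Phi$. Since $\Box=\p_+\p_--r^{-1}\p_r$ on radial functions, we find, in the sense of distributions,
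\[
\Box\Phi=\frac{(4L+t-r)\phi'(t-r)+\frac12\phi(t-r)}{r(4L+t+r)^{3/2}}\gt L^{-1/2}r^{-1}q^{-1-\mu}\one_{\Sigma_L}.
\]
As $E\ge0$, the first term of \eqref{split} contributes at most $CL^{-1/2}\Phi\ls(L\tau)^{-1/2}$.

Next, $E(\cdot,x)$ decreases on $(r,\infty)$, so for every interval $I$
\begin{equation}\label{arcosh}
\int_IE(s,x)\,ds\le\arcosh(1+|I|/r).
\end{equation}
Recall that $\arcosh(1+X)\ls\min\{X^{1/2},\ln(2+X)\}$. The second term of \eqref{split} therefore contributes at most
\[
CL^{-3/2}\int_{|y|\le2L}|y|^{-3/2}\frac{L^{1/2}}{|x-y|^{1/4}(L+|x-y|)^{1/4}}\,dy\ls L^{-1/2}(L+r)^{-1/2},
\]
as one sees by the substitution $y=Ly'$. This proves \eqref{dy1}. In the same way, the left side of \eqref{dy2} is at most
\[
L^{-1}\int_{|y|\le3}\arcosh\Big(1+\frac{2L}{|x-y|}\Big)dy\ls L^{-1/2}(L+r)^{-1/2}\ln\Big(2+\frac L{\w x}\Big).
\]
Since $L/\w x\le\tau/\w x\ls q$, we obtain \eqref{dy2}.
\end{proof}

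\begin{lemma}\label{lem:free}
Let $v=E*H$.

\textup{(i)} If $|H|\le\tau^{2/5}W$, then $|v|\ls(\tau q)^{-1/2}q^{2/5}$.

\textup{(ii)} If $|H|\le W$, then $|v|\ls(\tau q)^{-1/2}\big(1+|m_H((t-r)_+)|\big)$, and
\begin{equation}\label{interior}
v(t,x)=\frac{m_H(t)+O(1)}{2\pi(2+t)}\qquad\text{for }r\le R+t^{1/2}.
\end{equation}

\textup{(iii)} If $|H|\le W$ and $|m_H(A)|\le\w A^{-\mu}$ for all $A$, then $|v|\ls\w x^4\w t^{-1-\mu/2}$.
\end{lemma}
\begin{proof}
(i) Multiply \eqref{dy1} by $L^{2/5}$ and sum over $L$.

(ii) By \eqref{dy1}, the sets $\Sigma_L$ with $L\gt q$ contribute $O((\tau q)^{-1/2})$. If $t-r\le1$, no other $\Sigma_L$ meets the backward cone of $(t,x)$. If $t-r>1$, it remains to consider the region $A\le(t-r)/4$. There
\[
E(t-s,x-y)=E(t,x)\big(1+O(A/(t-r))\big).
\]
By \eqref{cone} and \eqref{mass}, this region contributes $E(t,x)(m_H(t-r)+O(1))$. Thus
\[
v=m_H(t-r)E(t,x)+O((\tau q)^{-1/2})\qquad(t-r>1).
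\]
For large $t$ and $r\le R+t^{1/2}$ we have $2\pi E=(2+t)^{-1}+O(t^{-2})$, $m_H(t-r)=m_H(t)+O(1)$ and $m_H(t)=O(\ln t)$. This gives \eqref{interior}.

(iii) By (ii) we may assume that $t$ is large. First let $x=0$, so that
\[
2\pi v(t,0)=\iint_{A<t}(t-A)^{-1/2}(t-B)^{-1/2}H\,dy\,ds.
\]
We have $|(t-B)^{-1/2}-t^{-1/2}|\le|B|t^{-1}(t-B)^{-1/2}$ and $t-B\ge2\rho$. For fixed $A<t$, treating $B\le t/2$ and $B>t/2$ separately, we get
\[
\int_0^A\frac{|B|\,W\rho\,d\rho}{t(t-B)^{1/2}}\ls\frac1{t\w A^{1/2}}\int_0^A\frac{\w B^{-\mu}d\rho}{\w\rho^{1/2}(t-B)^{1/2}}\ls t^{-3/2}\w A^{-\mu}\ln t .
\]
Consequently
\[
2\pi v(t,0)=t^{-1/2}\int_0^t(t-A)^{-1/2}m_H'(A)\,dA+O(t^{-1-\mu}\ln t).
\]
The integral over $t-A\le t^{1-\mu}$ is $O(t^{-1/2-\mu/2})$ by \eqref{mass}. On the rest of the interval, an integration by parts and $|m_H|\le\w A^{-\mu}$ give the same bound.

For general $x$, apply this to $H^x(s,y)=H(s,x+y)$. We have $|H^x|\ls\w x^4W$. By \eqref{cone},
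\[
|m_{H^x}(A)-m_H(A)|\ls\int_{(A-r)_+}^{A+r}\w s^{-1}ds\ls\w x^2\w A^{-1}.
\]
So $H^x$ satisfies the hypotheses up to a factor $C\w x^4$.
\end{proof}

Fix $\varphi\in C_c^\infty((0,1)\times\operatorname{int}\cO)$ with integral one. This will be the image source. Directly from the formula for $E$, when $r\le R+t^{1/2}$,
\begin{equation}\label{image}
E*\varphi=\frac1{2\pi(2+t)}+O(\w t^{-2}),\qquad\p^aE*\varphi=O(\w t^{-2})\quad(a\ne0).
\end{equation}
To complement \eqref{weights}, put $\Theta_0=q^{2/5}\ln q$ and
\[
b_0(t)=(2+t)^{-3/5},\qquad b_1(t)=(2+t)^{-1},\qquad b_2(t)=(2+t)^{-1}\ln^{-2}(2+t).
\]

\begin{lemma}\label{lem:compact}
Let $h$ be supported in $r\le3$, with $|h|\le b_i(t)$. Then $(\tau q)^{1/2}|E*h|$ is $O(\Theta_0)$, $O(\ln q)$, $O(1)$ for $i=0,1,2$ respectively. For $i=1,2$, large $t$ and $r\le t^{1/2}$,
\begin{equation}\label{osc}
|E*h(t,x)-E*h(t,0)|\ls b_i(t)\ln(2+r).
\end{equation}
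\end{lemma}
\begin{proof}
By \eqref{dy2},
\[
\tau^{1/2}|E*h|\ls q^{-1/2}\sum_{L\le q/10}Lb_i(L)+\ln q\sum_{L>q/10}L^{1/2}b_i(L),
\]
which gives the first assertion. In \eqref{osc}, the times with $t-s\le2(r+3)$ contribute $O(b_i(t)\ln(2+r))$ to each term, by \eqref{arcosh}. At the other times the two kernels differ by $O(\w x^2(t-s)^{-3})$. These times contribute $O(b_i(t)+\w x^2t^{-3}\ln t)=O(b_i(t))$.
\end{proof}

\section{Pointwise estimates of the initial boundary value problem}\label{s5}

Let $k\ge5$. Let $H\in C^{k+\ell}((-\infty,T]\times\overline\cK)$ vanish for $t\le0$, and let $w$ be the forward solution with source $H$. We consider three hypotheses:
\begin{itemize}
\item[(H$_0$)] $|H|_{k+\ell}\le\tau^{2/5}W$;
\item[(H$_1$)] $|H|_{k+\ell}\le W$;
\item[(H$_2$)] (H$_1$) holds with $T=\infty$, and $|m_{\chi H}(A)-m_\infty|\le\w A^{-\mu}$ for some constant $m_\infty$.
\end{itemize}
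All estimates below hold for $0\le t\le T$, with constants independent of $T$.

\begin{lemma}[Estimates near the boundary]\label{lem:loc}
Under \textup{(H$_i$)},
\begin{equation}\label{loc}
\sum_{|a|\le k}\|\p^aw(t)\|_{L^2(\cK_R)}\ls b_i(t).
\end{equation}
Under \textup{(H$_2$)} there is a constant $\cM[H]=O(1)$, linear in $H$, such that
\begin{equation}\label{locasym}
\sum_{|a|\le k}\|\p^a(w-\cM[H]\kappa(t)G)\|_{L^2(\cK_R)}\ls\w t^{-1-\mu/2}.
\end{equation}
If $H$ has compact support, then $\cM[H]=\frac1{2\pi}\iint GH\,dx\,dt$.
\end{lemma}
\begin{proof}
We may take $R\ge3$. For a constant $c$ to be chosen, put $v=E*(\chi H-c\varphi)$. Since $\chi\varphi=0$, the function $z=w-\chi v$ is the forward solution with source
\[
h=(1-\chi^2)H+[\Delta,\chi]v,
\]
which is supported in $r\le3$. Set $Y(t)=\sup_{\cK_R}(|v|_{k+\ell}+|H|_{k+\ell})$. Apply Lemma \ref{lem:LED} to $\p_t^jz$ for $j<k$, and then use \eqref{ell2}. This gives
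\begin{equation}\label{Y}
\sum_{|a|\le k}\|\p^aw(t)\|_{L^2(\cK_R)}\ls Y(t)+\int_0^t\kappa(t-s)Y(s)\,ds.
\end{equation}

Under (H$_0$), take $c=0$. Then $Y\ls b_0$ by Lemma \ref{lem:free}(i), and \eqref{loc} follows from \eqref{kappa2}.

Under (H$_1$), fix $t_0\le T$ and take $c=m_{\chi H}(t_0)$. By \eqref{mass}, \eqref{interior} and \eqref{image}, for $s\le t_0$,
\[
Y(s)\ls\frac{1+|m_{\chi H}(s)-m_{\chi H}(t_0)|}{2+s}+\frac{\ln(2+t_0)}{(2+s)^2}\ls\frac1{2+s}\Big(1+\ln\frac{2+t_0}{2+s}\Big).
\]
Use \eqref{Y} at $t=t_0$. The interval $s\ge t_0/2$ contributes $O(b_1(t_0))$, since $\kappa$ is integrable. The interval $s\le t_0/2$ contributes $O(\kappa(t_0)\ln^2(2+t_0))=O(b_1(t_0))$.

Under (H$_2$), take $c=m_\infty$, and note that $|c|\le1$ because $m_{\chi H}(0)=0$. By (H$_2$) and \eqref{mass}, Lemma \ref{lem:free}(iii) applies to $\p^a(\chi H-c\varphi)$ for $|a|\le k+\ell$. Hence $Y\ls\w t^{-1-\mu/2}$. Let $\psi=\w{h,G}/2\pi$. Splitting the convolution at $t/2$ and using \eqref{kappa2}, we get
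\[
\kappa*\psi^{(j)}(t)=\kappa(t)\int_0^\infty\psi^{(j)}(s)\,ds+O(\w t^{-1-\mu/2}),\qquad j\le k.
\]
For $j\ge1$ the last integral vanishes, and $\kappa^{(j)}=O(\w t^{-2})$. Put $\cM[H]=\int_0^\infty\psi\,ds$. Lemma \ref{lem:LED}, followed by \eqref{ell2} for $z-\cM[H]\kappa G$, proves \eqref{locasym}, and hence \eqref{loc}.

The constant $\cM[H]$ is determined by \eqref{locasym}, so it is linear in $H$. If $H$ has compact support, its value is found by applying Lemma \ref{lem:LED} directly to $w$.
\end{proof}

We regard the weights $\Theta_i$ as functions $\Theta_i(r,q)$ of two independent variables.

\begin{lemma}[Estimates in the whole exterior domain]\label{lem:pw}
Under \textup{(H$_i$)},
\begin{equation}\label{pw0}
|w|_{k-3}\ls(\tau q)^{-1/2}\Theta_i(r,q),
\end{equation}
and for $|a|\le k-5$,
\begin{align}
|\p_+(r^{1/2}Z^aw)|&\ls\w x^{-1/2}\tau^{-1}\Theta_i(r,\tau),\label{pw1}\\
|\bar\p Z^aw|&\ls\w x^{-1}(\tau q)^{-1/2}\Theta_i(r,q),\label{pw2}\\
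|\p Z^aw|&\ls\w x^{-1/2}q^{-1}\Theta_i(1,q).\label{pw3}
\end{align}
\end{lemma}
\begin{proof}
\emph{Step 1: the solution itself.} By \eqref{loc} and Sobolev embedding, $|w|_{k-2}\ls b_i(t)$ for $r\le3$. This proves \eqref{pw0} there, and shows that $h=-[\Delta,\chi]w$ satisfies $|h|_{k-3}\ls b_i(t)$. For $|a|\le k-3$ we have, on all of $\R^2$,
\begin{equation}\label{rep}
Z^a(\chi w)=E*Z^a(\chi H)+E*Z^ah.
\end{equation}
By \eqref{mass} and Lemmas \ref{lem:free} and \ref{lem:compact}, $(\tau q)^{1/2}|Z^a(\chi w)|$ is $O(\Theta_0)$, $O(\ln q)$, $O(1)$ for $i=0,1,2$ respectively. This settles $i=0$. It also settles $i=1,2$ when $t$ is bounded or $r\ge t^{\mu/10}$, since then $\Theta_1\approx\ln q$.

Let $t$ be large and $r\le t^{\mu/10}$. The left side of \eqref{rep} vanishes at $x=0$, so we may subtract from each term its value at $(t,0)$. For the second term on the right, the difference is $O(b_i(t)\ln(2+r))$ by \eqref{osc}. For the first term, it is $O(t^{-1})$ if $i=1$, by \eqref{interior}. If $i=2$, it is $O(t^{-1-\mu/10})$ by Lemma \ref{lem:free}(iii); when $a=0$ we apply that lemma to $\chi H-m_\infty\varphi$ and use \eqref{image}. This proves \eqref{pw0}.

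\emph{Step 2: incoming rays.} For $r\le1$, the remaining bounds follow from \eqref{pw0}. Let $r\ge1$ and write $\Theta=\Theta_i$. Put $\sigma=2/5$ if $i=0$, and $\sigma=0$ otherwise. With $\eta=9/20$, the weight has two properties: changing either argument by a factor $K\ge1$ changes $\Theta$ by a factor at most $CK^\eta$, and $\Theta(s,s)\gt s^\sigma$ for $s\ge2$.

The function $\psi=r^{1/2}Z^aw$ satisfies $\p_+\p_-\psi=r^{1/2}Z^aH+r^{-3/2}(\Omega^2+\frac14)Z^aw$. By \eqref{pw0},
\begin{equation}\label{transport}
|\p_+\p_-\psi|\ls r^{-1}\tau^{\sigma-1/2}q^{-1-\mu}+r^{-3/2}(\tau q)^{-1/2}\Theta(r,q).
\end{equation}
Integrate along the incoming ray from time $0$ to $(t,x)$, on which $\tau$ is constant. Writing $q_\rho=2+|t+r-2\rho|$, we obtain
\begin{align*}
|\p_+\psi|&\ls\tau^{\sigma-1/2}\int_r^{t+r}\frac{d\rho}{\rho\,q_\rho^{1+\mu}}+r^{-\eta}\tau^{\eta-1/2}\Theta(r,\tau)\int_r^{t+r}\frac{d\rho}{\rho^{3/2-\eta}q_\rho^{1/2+\eta}}\\
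&\ls\tau^{\sigma-3/2}+r^{-1/2}\tau^{-1}\Theta(r,\tau).
\end{align*}
Here both integrals were split at $\rho=(t+r)/4$. Since $\Theta(r,\tau)\gt(r/\tau)^{1/2}\tau^\sigma$, this proves \eqref{pw1}. Estimate \eqref{pw2} follows from \eqref{pw0}, \eqref{pw1} and the inequalities
\[
|\bar\p v|\le|\p_+v|+r^{-1}|\Omega v|,\qquad\tau^{-1/2}\Theta(r,\tau)\ls q^{-1/2}\Theta(r,q).
\]

\emph{Step 3: outgoing rays.} Follow the outgoing ray through $(t,x)$ backwards until it meets $t=0$ or $r=1$. On this ray $q$ is constant. At its initial point $|\p_-\psi|\ls q^{-1}\Theta(1,q)$, by \eqref{pw0}. Thus \eqref{transport} gives
\[
|\p_-\psi|\ls q^{-1-\mu}\int_1^\infty\frac{d\rho}{\rho(q+\rho)^{1/2-\sigma}}+\frac{\Theta(1,q)}q\Big(1+\int_1^\infty\rho^{\eta-3/2}d\rho\Big)\ls q^{\sigma-3/2}+\frac{\Theta(1,q)}q.
\]
The last term dominates, because $\Theta(1,q)\gt q^{\sigma-\eta}$. Finally,
\[
|\p Z^aw|\ls r^{-1/2}|\p_-\psi|+r^{-1}|Z^aw|+|\bar\p Z^aw|,
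\]
and $\Theta(r,q)\ls r^{1/2}\Theta(1,q)$. This proves \eqref{pw3}.
\end{proof}

\section{Energy estimates}\label{s6}

\subsection{Bootstrap assumptions}
Let $N_0=\lfloor N/2\rfloor$. Suppose that the solution exists on $[0,T]$, $T\ge1$, and satisfies there
\begin{equation}\label{BA}
D_{N_0}\le\ve_1\w x^{-1/2}q^{-1},\qquad\bar D_{N_0}\le\ve_1\w x^{-1}(\tau q)^{-1/2}\ln q.
\end{equation}
The small constant $\ve_1$ is fixed in the next lemma and does not depend on $\ve$.

\subsection{Energy estimates}

\begin{lemma}\label{lem:energy}
If $\ve_1$ is small enough and \eqref{BA} holds, then on $[0,T]$
\begin{equation}\label{energy}
\|D'_{N-1}(t)\|\ls\ve(1+t)^{1/20},\qquad\|D_{N-1}(t)\|\ls\ve(1+t)^{11/20}.
\end{equation}
\end{lemma}
\begin{proof}
We omit the subscript $N-1$. We use Alinhac's ghost weight $e^p$, $p=\arctan(r-t)$, from \cite{Alinhac}. Let $v=Z^au$ with $|a|<N$, and let $\phi(t,x)\in[0,1]$ be smooth. Assume that either $v=0$ on $\p\cK$ or $\phi=0$ near $\p\cK$. Put
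\[
\cE_\phi[v]=\int_\cK\phi e^p\big(|\p v|^2-2\p_tv\cdot g^{0\beta}\p_\beta v+\p_\alpha v\cdot g^{\alpha\beta}\p_\beta v\big)dx\approx\int_\cK\phi|\p v|^2dx .
\]
Multiply $P:=\Box v-g^{\alpha\beta}\p^2_{\alpha\beta}v$ by $2\phi e^p\p_tv$ and integrate by parts, using the symmetry of $g^{\alpha\beta}$. (At top order this is justified by mollification in $t$.) There is no boundary term, and we get
\[
\frac d{dt}\cE_\phi[v]+\int\frac{\phi e^p|\bar\p v|^2}{\w{t-r}^2}dx\le C\int\big(|\p\phi||\p v|^2+\phi|P||\p v|+\phi|I|\big)dx,
\]
where
\[
I=\p_\alpha v\cdot\p_t(e^pg^{\alpha\beta})\p_\beta v-2\p_tv\cdot\p_\alpha(e^pg^{\alpha\beta})\p_\beta v .
\]
Insert \eqref{frame} in $I$ and use $\bar\p p=0$. The terms without a derivative $\bar\p$ add up to
\[
-\p_tv\cdot\p_t\big(e^pg^{\alpha\beta}(\xi\p_tu)\xi_\alpha\xi_\beta\big)\p_tv.
\]
By \eqref{null}, therefore, $|I|\ls D_1|\bar\p v||\p v|+(\bar D_1+D_1^3)|\p v|^2$. The term $P$ is bounded by \eqref{null2}.

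Let $V_t=\{r\ge4+t/2\}$. Outside $V_t$, \eqref{BA} gives $\bar D_{N_0}\ls D_{N_0}\ls\ve_1(1+t)^{-1}$. In $V_t$ it gives $D_{N_0}\ls\ve_1(1+t)^{-1/2}q^{-1}$ and $\bar D_{N_0}+D_{N_0}^3\ls\ve_1(1+t)^{-1}$. By Young's inequality,
\begin{equation}\label{en}
\frac d{dt}\cE_\phi[v]+c\int\frac{\phi|\bar\p v|^2}{q^2}dx\le C\int|\p\phi||\p v|^2dx+\frac{C\ve_1}{1+t}\|D\|^2+C\ve_1\int_{V_t}\frac{\bar D^2}{q^2}dx.
\end{equation}
For $v=\p^au$, the same holds with $D',\bar D'$ in place of $D,\bar D$.

Let $\phi_1=\chi(8x/(8+t))$. It vanishes for $r\le2$, equals $1$ on $V_t$, and satisfies $|\p\phi_1|\ls(1+t)^{-1}$. For $0<\delta<1$ set
\[
\cE=\sum_{j<N}\cE_1[\p_t^ju]+\delta\sum_{|a|<N}\cE_{\phi_1}[\p^au].
\]
Since $\sum_{|a|\le N-2}\|\p^aF\|\ls\ve_1\|D'\|$, estimate \eqref{ell1} gives $\|D'\|^2\ls\cE$, uniformly in $\delta$. Summing \eqref{en}, we obtain
\[
\frac{d\cE}{dt}\le\frac{C(\delta+\ve_1)}{1+t}\cE+(C\ve_1-c\delta)\int_{V_t}\frac{(\bar D')^2}{q^2}dx.
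\]
Choose $\delta$, and then $\ve_1$, so that $C(\delta+\ve_1)\le1/10$ and $C\ve_1\le c\delta$. Since $\cE(0)\ls\ve^2$, the first bound in \eqref{energy} follows.

Now let $\cE^Z=\sum_{|a|<N}\cE_\chi[Z^au]$. For $r\le3$ we have $D\ls D'$, so $\|D\|^2\ls\cE^Z+\|D'\|^2$. For small $\ve_1$, the last term of \eqref{en} is again absorbed after summation. Hence
\[
\frac{d\cE^Z}{dt}\le\frac{C\ve_1}{1+t}\cE^Z+C\ve^2(1+t)^{1/10}.
\]
Gronwall's inequality gives $\cE^Z\ls\ve^2(1+t)^{11/10}$, which is the second bound.
\end{proof}

\section{Improved pointwise estimates and proofs of Theorems \ref{thm1} and \ref{thm2}}\label{s7}

Fix a smooth $\vartheta(t)$ with $\vartheta=0$ for $t\le1/2$ and $\vartheta=1$ for $t\ge1$. Then $w=\vartheta u$ is the forward solution with source
\[
H=\vartheta F+H^0,\qquad H^0=2\vartheta'\p_tu+\vartheta''u .
\]
By \eqref{short}, $|H^0|_{N-4}\ls\ve\one_{t\le1}\w x^{-4}\ls\ve W$. All pointwise and local bounds below hold for $t\le1$ by \eqref{short}, and $u=w$ for $t\ge1$. The results of Section \ref{s5} are applied to each component.

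\subsection{Decay of the nonlinearity}

\begin{lemma}\label{lem:iter}
Assume \eqref{BA}, and let $k_j=N-4-j(\ell+6)$. Then on $[0,T]$
\begin{equation}\label{iter}
|H|_{k_j}\ls\ve\tau^{2(4-j)/5}W,\qquad j=0,1,2,3,4.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{sobolev} and \eqref{energy}, $D_{N-3}\ls\ve\w x^{-1/2}\tau^{11/20}$. Hence
\[
|F|_{N-4}\ls D_{N-3}D_{N_0}\ls\ve\w x^{-1}q^{-1}\tau^{11/20}\ls\ve\tau^{8/5}W,
\]
which is the case $j=0$.

Suppose that \eqref{iter} holds for some $j\le3$. Put $\theta=2(3-j)/5$ and $k=k_j-\ell$. Given a point $(t_0,x_0)$, let $\tau_0=\tau(t_0,x_0)$. Multiply $H$ by a smooth function of $\tau/\tau_0$ which equals $1$ for $\tau\le2\tau_0$ and $0$ for $\tau\ge3\tau_0$. By finite propagation speed, $w$ does not change near $(t_0,x_0)$. The new source, divided by $C\ve\tau_0^\theta$, satisfies (H$_0$). So \eqref{pw2} and \eqref{pw3} give
\[
D_{k-5}\ls\ve\tau^\theta\w x^{-1/2}q^{-3/5}\ln q,\qquad\bar D_{k-5}\ls\ve\tau^\theta\w x^{-1}\tau^{-1/2}q^{-1/10}\ln q .
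\]
By \eqref{BA}, $\bar D_{N_0}+D_{N_0}^3\ls\w x^{-1}(\tau q)^{-1/2}\ln q$. Thus \eqref{null1} yields
\[
|F|_{k-6}\ls\ve\tau^\theta\w x^{-3/2}\tau^{-1/2}q^{-11/10}\ln^2q\ls\ve\tau^\theta W.
\]
Since $k-6=k_{j+1}$, the induction is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
We have $k_4-\ell=N-38-15d=n$. By Lemma \ref{lem:iter}, $H/(C\ve)$ satisfies (H$_1$) with $k=n$. Since $\Theta_1(1,q)\approx1$, Lemmas \ref{lem:loc} and \ref{lem:pw} prove \eqref{decay1} on $[0,T]$, with constants independent of $T$ and $\ve$.

The condition $N\ge86+30d$ gives $n-5\ge N_0$, and $\Theta_1\le\ln q$. Hence \eqref{BA} holds with $C\ve$ in place of $\ve_1$. Choose $\ve_0$ so that $C\ve_0\le\ve_1/2$.

By \eqref{short}, \eqref{BA} holds on $[0,1]$. The best constant in \eqref{BA} depends continuously on $T$, because $\w x^4|u|_{N-2}$ is bounded on compact time intervals. So \eqref{BA} and \eqref{energy} hold on the whole interval of existence. Together with $\|u(t)\|\le\|u(0)\|+\int_0^t\|\p_tu\|\,ds$, they verify the continuation criterion of Section \ref{s3}. The solution is therefore global. \qed

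\subsection{Proof of Theorem \ref{thm2}}
We first show that, for some constant $m_\infty$,
\begin{equation}\label{massF}
|m_{\chi\vartheta F}(A)-m_\infty|\ls\ve^2\w A^{-1/5}.
\end{equation}
By Lemma \ref{lem:div}, \eqref{decay1} and \eqref{short},
\[
\chi\vartheta F=\p_\alpha(\chi\vartheta J^\alpha)+\p_t\big(\chi\vartheta c(\omega)(\p_tu)^4\big)+O(\ve^2\tau^{-1/4}W).
\]
By \eqref{cone}, the mass function of the last term converges at the rate $\ve^2\w A^{-1/4}$. That of the middle term is $O(\ve^4\w A^{-1})$ by \eqref{mass}, since $D_1^4\ls\ve^4W$. That of the first term is the flux
\[
\Psi(A)=\frac12\int_{\mathbb S^1}\int_{-A}^A\chi\vartheta\,\rho\,(J^0+\omega_1J^1+\omega_2J^2)\,dB\,d\omega,
\]
where the integrand is evaluated at $s=(A+B)/2$, $y=\rho\omega$, $\rho=(A-B)/2$.

Each $\rho J^\alpha$ is a combination of products $\psi_1\psi_2$, with $\psi_1=\rho^{1/2}v_1$ and $\psi_2=\rho^{1/2}\p_\beta v_2$. By \eqref{decay1},
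\[
|\psi_1|\ls\ve\w B^{-1/2}\ln(2+|B|),\qquad|\psi_2|\ls\ve\w B^{-1}.
\]
Let $A_0$ be large and $A_0\le A\le2A_0$. The region $|B|\ge A_0^{1/2}$ contributes $O(\ve^2A_0^{-1/4}\ln A_0)$ to $\Psi(A)$. In the region $|B|\le A_0^{1/2}$ we have $\chi\vartheta=1$. There $\p_A=\frac12\p_+$ and \eqref{pw1} give $|\p_A\psi_1|+|\p_A\psi_2|\ls\ve A_0^{-3/2}\ln A_0$. It follows that
\[
|\Psi(A)-\Psi(A_0)|\ls\ve^2A_0^{-1/4}\ln^2A_0 .
\]
Summation over dyadic intervals proves \eqref{massF}.

The mass function of $\chi H^0$ converges at the rate $\ve\w A^{-2}$. Hence $H/(C\ve)$ satisfies (H$_2$) with $k=n$. Since $\Theta_2(1,q)\approx\ln^{-2}q$, Lemmas \ref{lem:loc} and \ref{lem:pw} give \eqref{decay2} with $\cM=\cM[\vartheta F]+\cM[H^0]$.

It remains to compute $\cM$. By \eqref{null1} and \eqref{decay1}, $|\vartheta F|_{\ell+5}\ls\ve^2W$. With \eqref{massF} this gives $\cM[\vartheta F]=O(\ve^2)$. For $L\ge1$, the source $\chi(x/L)H^0$ satisfies (H$_2$) after division by $C\ve L^{-1/2}$, and $(1-\chi(x/L))H^0$ has compact support. Letting $L\to\infty$ in Lemma \ref{lem:loc}, we find
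\[
2\pi\cM[H^0]=\iint GH^0\,dx\,dt=\int_0^1\vartheta'(t)\w{\p_tu,G}\,dt .
\]
By Green's formula, $\frac d{dt}\w{\p_tu,G}=\w{F,G}=O(\ve^2)$ on $[0,1]$. Thus $2\pi\cM=\ve\w{u_1,G}+O(\ve^2)$. \qed

\begin{remark}\label{rmk:sharp}
Condition \eqref{null4} cannot be dropped from Theorem \ref{thm2}. Take $F=(\p_tu)^4$, fixed nonzero data in $C_c^\infty(\cK)$, and small $\ve$. By \eqref{decay1a} the energy changes by $O(\ve^5)$ in total, so it stays bounded below. By \eqref{decay1}, $\|\bar\p u\|\to0$, and the energy in $q\ge L$ is $O(\ve^2/L)$. For a large fixed $L$, H\"older's inequality then gives $\int_{q\le L}(\p_tu)^4dx\ge c/t$ for large $t$, with $c=c(\ve)>0$. So $m_{\chi H}(t)\ge c'\ln t$. Now \eqref{rep} at $x=0$ and \eqref{interior} give $|E*h(t,0)|\ge c''t^{-1}\ln t$. Since $\int_{|y|\le3}E(s,y)\,dy\ls\w s^{-1}$, the quantity $\sup_{\cK_3}(|u|+|\p u|)$ is not $o(t^{-1})$.
\end{remark}

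\section{Quasimodes and proof of Theorem \ref{thm3}}\label{s8}

In this section \eqref{P} fails for every $d$.

\subsection{Construction of trapped waves}
The first lemma is an instance of the known link between quasimodes and large resolvents or resonances near the real axis (cf. \cite{Stefanov}).

\begin{lemma}\label{lem:quasi}
There are a sequence $\lambda\to\infty$ and real functions $\phi=\phi_\lambda\in H^2(\cK)\cap H_0^1(\cK)$, vanishing for $r\ge9$, such that $\|\phi\|=1$ and $\|(\Delta+\lambda^2)\phi\|=O(\lambda^{-K})$ for every $K$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:high}, no polynomial bound holds for $R=4$. So along a sequence $\lambda\to\infty$ there are $h\in L^2(\cK_4)$ and $v=\cR(\lambda)h$ such that $\|v\|_{L^2(\cK_5)}=1$ and $\|h\|=O(\lambda^{-K})$ for every $K$. For $r>4$, in polar coordinates,
\[
v=\sum_{k\in\mathbb Z}c_kH^{(1)}_{|k|}(\lambda r)e^{ik\theta}.
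\]
Green's formula and the Wronskian of the Bessel functions give $4\sum|c_k|^2=|\operatorname{Im}\int h\bar v\,dx|\le\|h\|$.

Put $y_k(r)=r|H^{(1)}_{|k|}(\lambda r)|^2$. By \cite[\S13.74]{Watson}, $y_k$ is decreasing if $k\ne0$, and $y_k(r)\le\frac{2r}\pi(\lambda^2r^2-k^2)^{-1/2}$ if $\lambda r>|k|$. Thus $y_k\ls1$ for $|k|\le6\lambda$ and $r\ge7$. If $|k|>6\lambda$, Bessel's equation gives, on $[4,5]$,
\[
y_k''\ge2\Big(\frac{k^2-1/4}{r^2}-\lambda^2\Big)y_k\ge\frac{\lambda^2}2y_k.
\]
Since $y_k'(5)\le0$, we get $y_k(r)\ge y_k(5)\cosh(\lambda(5-r)/\sqrt2)$ there. Hence $y_k(r)\ls e^{-\lambda/4}\int_4^5y_k$ for $r\ge5$. Altogether,
\[
\|v\|^2_{L^2(7<r<10)}\ls\|h\|+e^{-\lambda/4}.
\]

Let $\zeta$ be a cutoff equal to $1$ for $r\le8$ and to $0$ for $r\ge9$. By the interior version of \eqref{cacc}, $\|(\Delta+\lambda^2)(\zeta v)\|\ls\|h\|+\lambda\|v\|_{L^2(7<r<10)}$. Take for $\phi$ the larger of the real and imaginary parts of $\zeta v$, normalized in $L^2$.
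\end{proof}

To avoid compatibility conditions, we replace $\phi$ by a function supported away from $\p\cK$.

\begin{lemma}\label{lem:wave}
Let $\delta=\lambda^{-64}$. There is a real $\tilde\phi\in C_c^\infty(\cK_{10})$, with $\|\tilde\phi\|_{H^N}\le C_N\delta^{-3N}$ for all $N$, which has the following property. Let $U$ solve $\Box U=0$, $U|_{\p\cK}=0$, with data $(\tilde\phi,i\lambda\tilde\phi)$. For each fixed $K$, all large $\lambda$ in the sequence and $0\le t\le\lambda^K$,
\begin{gather}
\|U-e^{i\lambda t}\phi\|_{L^\infty(\cK_9)}\ls\lambda^{-5},\label{close}\\
\int_\cK Q_0(U,U)\bar U\phi\,dx=-\Lambda e^{i\lambda t}+O(1),\qquad\Lambda:=\int_\cK(\lambda^2\phi^2+|\nabla\phi|^2)\phi^2dx\gt\lambda^2.\label{resonant}
\end{gather}
\end{lemma}
\begin{proof}
We have $\|\phi\|_{H^1}\ls\lambda$ and $\|\phi\|_{L^\infty}+\|\nabla\phi\|_{L^4}\ls\|\phi\|_{H^2}\ls\lambda^2$. Multiply $\phi$ by a standard cutoff which vanishes within distance $\delta$ of $\p\cK$ and equals $1$ beyond distance $2\delta$. By Poincar\'e's and H\"older's inequalities in the boundary layer, the change in $H^1$ is $O(\delta^{1/4}\|\nabla\phi\|_{L^4})$. Now mollify at scale $\delta^3$. The resulting function $\tilde\phi$ has the stated $H^N$ bounds, and
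\[
\|\tilde\phi-\phi\|_{H^1}\ls\lambda^2\delta^{1/4},\qquad\|\tilde\phi\|_{H^2}\ls\lambda^2\delta^{-2}.
\]

Let $V=U-e^{i\lambda t}\phi$, so that $\Box V=e^{i\lambda t}(\Delta+\lambda^2)\phi$. The energy inequality and Poincar\'e's inequality give
\[
\|\p V\|+\|V\|_{H^1(\cK_9)}\ls\lambda^3\delta^{1/4}\qquad(t\le\lambda^K).
\]
Conservation of energy for $U$ and $\p_tU$, with \eqref{ell2}, gives $\|\p U\|\ls\lambda$ and $\|V\|_{H^2(\cK_9)}\ls\lambda^3\delta^{-2}$. Therefore
\[
\|V\|_{L^\infty(\cK_9)}\ls\|V\|_{H^1(\cK_9)}^{17/18}\|V\|_{H^2(\cK_9)}^{1/18}\ls\lambda^3\delta^{1/8}=\lambda^{-5}.
\]
If $U$ is replaced by $e^{i\lambda t}\phi$, the first integral in \eqref{resonant} equals $-\Lambda e^{i\lambda t}$. The error is at most
\[
C\|\phi\|_{L^\infty}\big(\lambda^2\|V\|_{L^\infty(\cK_9)}+\lambda\|\p V\|\,\|\phi\|_{L^\infty}\big)\ls1.
\]
Finally, $\int\phi^4dx\gt1$ by H\"older's inequality.
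\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
(i) Let $\epsilon=\lambda^{-2}\delta^{3N}$, and fix $K$ so that $\lambda^K\ge2\epsilon^{-3}$. For complex $\zeta,c$ in the closed unit disc, prescribe for $(v,z)$ the Cauchy data at $t=0$ of
\[
\big(\zeta\epsilon U,\ \log(1+c\epsilon\bar U)\big).
\]
These data belong to $C_c^\infty(\cK_{10})$. Since $H^N$ is an algebra, their norm in $H^N\times H^{N-1}$ is $O(\lambda^{-1})$. Suppose that each of them gives a global $C^2$ solution of \eqref{bad}. We derive a contradiction for every large $\lambda$ in the sequence, which proves (i).

By uniqueness, $v=\zeta\epsilon U$. Equation \eqref{bad} gives $\Box e^z=2Q_0(v,e^z)$. Hence $\psi=e^{-v}(e^z-1)$ solves
\[
\Box\psi=Q_0(v,v)\psi,\qquad\psi|_{\p\cK}=0,
\]
with the Cauchy data of $c\epsilon e^{-\zeta\epsilon U}\bar U$. By uniqueness for this linear problem, $\psi=c\epsilon\psi_\zeta$, where $\psi_\zeta$ is the Dirichlet solution of
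\[
\Box\psi_\zeta=\zeta^2\epsilon^2Q_0(U,U)\psi_\zeta
\]
with the Cauchy data of $e^{-\zeta\epsilon U}\bar U$. This function does not depend on $c$. At every point,
\[
1+c\epsilon e^{\zeta\epsilon U}\psi_\zeta=e^z\ne0\qquad\text{for all }|c|\le1,
\]
and so $|\epsilon e^{\zeta\epsilon U}\psi_\zeta|<1$. On $[0,\lambda^K]\times\cK_9$ we have $\epsilon|U|\le1$ by \eqref{close}. Thus $|\psi_\zeta|\le3\epsilon^{-1}$ there, for all $|\zeta|\le1$.

The potential $Q_0(U,U)$ is smooth and bounded on finite time intervals. By Picard iteration, $\psi_\zeta$ is therefore an entire function of $\zeta$ with values in the energy space on $[0,\lambda^K]$. Its coefficient of $\zeta^2$ is $\epsilon^2w$, where
\[
\Box w=Q_0(U,U)\bar U,\qquad w|_{\p\cK}=0,
\]
and $w$ has the Cauchy data of $\frac12U^2\bar U$. Cauchy's inequality gives
\begin{equation}\label{cauchy}
|w|\le3\epsilon^{-3}\qquad\text{on }[0,\lambda^K]\times\cK_9.
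\end{equation}

Let $y(t)=\int w\phi\,dx$. Since $\|\tilde\phi\|_{L^\infty}\ls\lambda^2$, we have $|y(0)|+\lambda^{-1}|y'(0)|\ls\lambda^6\le\epsilon^{-3}$. By \eqref{resonant}, \eqref{cauchy} and Lemma \ref{lem:quasi},
\[
y''+\lambda^2y=\int Q_0(U,U)\bar U\phi\,dx+\int w(\Delta+\lambda^2)\phi\,dx=-\Lambda e^{i\lambda t}+O(1).
\]
Choose $t\in[\epsilon^{-3},2\epsilon^{-3}]$ with $\lambda t\in2\pi\mathbb Z$. Duhamel's formula gives
\[
y(t)=y(0)+\frac t\lambda\Big(\frac{i\Lambda}2+O(1)\Big),
\]
so $|y(t)|\gt\lambda\epsilon^{-3}$. But \eqref{cauchy} gives $|y(t)|\ls\epsilon^{-3}$. This is impossible for large $\lambda$.

(ii) Suppose that such $C,\nu,\ve_0$ exist. For fixed data in $C_c^\infty(\cK_{10})$ and a fixed time interval, the local theory gives $\|F\|=O(\ve^2)$. So $u/\ve$ converges to the linear Dirichlet solution as $\ve\to0$. Apply this to a multiple of $(\tilde\phi,0)$ which satisfies \eqref{data}. We obtain
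\[
\|\operatorname{Re}U(t)\|_{L^2(\cK_{10})}\ls\delta^{-3N}(1+t)^{-\nu}=\lambda^{192N}(1+t)^{-\nu}.
\]
Fix $K>192N/\nu$, and take $t\in[\lambda^K/2,\lambda^K]$ with $\lambda t\in2\pi\mathbb Z$. As $\lambda\to\infty$ the right side tends to zero, while the left side is at least $1/2$ by \eqref{close}. This contradiction completes the proof. \qed

\end{document}
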